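\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Operator Khintchine Constants for\\ One-Sided $Z_2$ Systems and Symmetric Lacunary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_1$ and $B_4$ be the optimal constants in the lower $L_1$ and upper $L_4$ operator Khintchine inequalities for an orthonormal system. We prove that $A_1\le B_4^2$, as in the scalar case. Consequently $A_1\le\sqrt{1+\min\{Z_2^c,Z_2^r\}}$. This replaces the maximum by the minimum in a theorem of Chuah, Liu and Mei, and the new bound is attained by group unitaries for every value of the multiplicity. We also answer their question on subsets of the integers in the negative: if $(n_k)$ grows fast enough, then $V=\{\pm n_k\}$ has $Z_2(V)=2$ and $A_1(V)=\sqrt2$.
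\end{abstract}

\section*{Introduction}
For scalar coefficients, the lower Khintchine inequality in $L_1$ follows from an upper one in $L_4$ by H\"older's inequality: $\|f\|_4\le\beta\|f\|_2$ implies $\|f\|_2\le\beta^2\|f\|_1$. For matrix coefficients, the inequalities of Lust-Piquard and Pisier \cite{LP,LPP} involve different coefficient norms at the two exponents, and this argument is not available. We write $A_1(W)$ and $B_q(W)$ for the optimal matrix-coefficient constants of an orthonormal system $W$; see Section~\ref{sec:prelim}.

Haagerup and Musat \cite{HM} proved that $A_1=\sqrt2$ for Steinhaus and complex Gaussian variables. Their truncation method has been adapted to other systems, for instance to Haar unitaries \cite{LS}. Chuah, Liu and Mei \cite[Theorem~3.1]{CLM} used it to prove
\begin{equation}\label{eq:CLM}\tag{1}
 A_1(W)\le\sqrt{1+\max\{Z_2^c(W),Z_2^r(W)\}}.
\end{equation}
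For a subset of a discrete group, $Z_2^c$ and $Z_2^r$ count the representations of a nontrivial element as $x^{-1}y$ and as $xy^{-1}$. The method needs two fourth-moment estimates in the operator order, one for each count. It is known that one finite count already gives $B_4<\infty$ (Harcharras \cite{Har}), and hence $A_1<\infty$ by Pisier's extrapolation theorem \cite{Pis} (see also \cite{PR}). That route does not give sharp constants.

Our first result is that extrapolation to $p=1$ costs nothing beyond the scalar H\"older bound. Theorem~\ref{thm:holder} states that $A_1(W)\le B_q(W)^{q/(q-2)}$ for every $q>2$. In particular,
\begin{equation}\label{eq:new}\tag{2}
 A_1(W)\le B_4(W)^2\le\sqrt{1+\min\{Z_2^c(W),Z_2^r(W)\}}.
\end{equation}
The sharpness example for \eqref{eq:CLM} in \cite[Remark~3.8]{CLM} is a normalized projection. We show in Proposition~\ref{prop:sharp} that \eqref{eq:new} is sharp even for group unitaries, for every positive integer value of the minimum.

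Our second result concerns the converse. Every infinite $V\subset\Z$ has $A_1(V)\ge\sqrt2$. Equality holds if $Z_2(V)=1$, and it forces $Z_2(V)\le2$ \cite[Section~2]{CLM}. Chuah, Liu and Mei found equality with $Z_2=2$ for the Rademacher sequence and for the finite set $\{0,1,2\}$. They asked whether, for infinite sets of integers, $A_1(V)=\sqrt2$ is equivalent to $Z_2(V)=1$ \cite[Question~6.1]{CLM}. The answer is no. By Theorem~\ref{thm:integers},
\[
 V=\{\pm n_k:k\ge1\}\quad\text{satisfies}\quad A_1(V)=\sqrt2,\qquad Z_2(V)=2,
\]
whenever $\sum_kn_k/n_{k+1}$ is small enough. Both equalities persist after finitely many points are deleted. Thus the conclusion $Z_2\le2$ of the converse theorem is optimal for infinite subsets of $\Z$.

For independent variables $z_k^{\pm1}$ the constant $\sqrt2$ follows from the Rademacher theorem \cite[Theorem~4.1]{CLM}, but transference to $\Z$ by Riesz products gives only $\sqrt2+\varepsilon$. We remove the $\varepsilon$ by showing that the transference error is a fraction of the deficit in the inequality. This requires a dimension-free stability estimate. Its proof builds on two ideas of \cite[Section~4]{CLM}: the identification of the mean modulus of an extremizer, and a matrix form of the even-function argument of Lata\l a and Oleszkiewicz \cite{LO}.

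Section~\ref{sec:example} gives an infinite set of integers with $Z_2=2$ and $A_1\ge\sqrt{8/3}$. Hence no condition on the value of $Z_2$ characterizes $A_1=\sqrt2$ in $\Z$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Coefficient norms and Khintchine constants}
Let $(\mathcal M,\tau)$ be a von Neumann algebra with a normal faithful tracial state, and let $W=(x_i)$ be orthonormal in $L_2(\mathcal M)$. The trace $\tr$ on $M_d$ is unnormalized. For a finitely supported family $C=(C_i)$ in $M_d$, put
\[
 F_C=\sum_iC_i\otimes x_i,\qquad c(C)=\sum_iC_i^*C_i,\qquad r(C)=\sum_iC_iC_i^*.
\]
The coefficient norms are
\begin{align*}
 \|C\|_{S_q(\ell_2)}&=\max\{\|c(C)^{1/2}\|_q,\|r(C)^{1/2}\|_q\}\qquad(2\le q\le\infty),\\
 \|C\|_{S_1(\ell_2)}&=\inf_{C=X+Y}\{\tr c(X)^{1/2}+\tr r(Y)^{1/2}\}
 =\max_{\|D\|_{S_\infty(\ell_2)}\le1}\re\sum_i\tr(C_iD_i^*).
\end{align*}
In particular,
\begin{equation}\label{eq:flat}
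 c(C)=r(C)=\alpha I_d\quad\Longrightarrow\quad\|C\|_{S_1(\ell_2)}=d\sqrt\alpha.
\end{equation}
We denote by $A_1(W)$ and $B_q(W)$ the least constants such that, for all $d$ and $C$,
\[
 \|C\|_{S_1(\ell_2)}\le A_1(W)\|F_C\|_1,\qquad\|F_C\|_q\le B_q(W)\|C\|_{S_q(\ell_2)}.
\]
The norms of $F_C$ are taken with respect to $\tr\otimes\tau$.

\subsection{The $Z_2$ constants}
Following \cite{CLM}, for $W\subset L_4(\mathcal M)$ let $Z_2^c(W)$ be the least constant in
\[
 \Big\|\sum_{i,j}a_{ij}(x_i^*x_j-\delta_{ij})\Big\|_2^2\le Z_2^c(W)\sum_{i,j}|a_{ij}|^2\qquad(a_{ij}\in\C).
\]
Put $Z_2^r(W)=Z_2^c(W^*)$. A subset $V$ of a discrete group is identified with the system $(\lambda_x)_{x\in V}$ in the group von Neumann algebra. Then $Z_2^c(V)$ and $Z_2^r(V)$ are the suprema, over $g\ne e$, of the numbers of pairs $(x,y)\in V^2$ with $x^{-1}y=g$ and with $xy^{-1}=g$, respectively. In an abelian group both are denoted by $Z_2(V)$.

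\subsection{Three trace inequalities}
We use the following known facts.
\begin{enumerate}
\item[(FK)] If $a,b$ are contractions and $\varphi$ is continuous and nondecreasing with $\varphi(0)=0$, then the trace of $\varphi(|aFb|)$ is at most that of $\varphi(|F|)$ \cite{FK}.
\item[(AY)] $\||A|-|B|\|_2\le\sqrt2\,\|A-B\|_2$ for all $A,B\in M_d$ \cite{AY}.
\item[(WY)] For self-adjoint $v\in M_d$, the map $P\mapsto\tr(P^{1/2}vP^{1/2}v)$ is concave on positive matrices \cite{WY}.
\end{enumerate}

\section{One-sided $Z_2$ implies the sharp Khintchine inequality}
\begin{theorem}\label{thm:holder}
Let $2<q<\infty$, and let $W\subset L_q(\mathcal M)$ be orthonormal. Then
\[
 A_1(W)\le B_q(W)^{q/(q-2)}.
\]
\end{theorem}

\begin{corollary}\label{cor:min}
Every orthonormal system $W\subset L_4(\mathcal M)$ satisfies \eqref{eq:new}.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:holder}}
We truncate the coefficients, rather than the function $F_C$. The truncated sums stay in the span of $W$, so the hypothesis applies to each of them.

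\begin{lemma}\label{lem:truncate}
Let $0<s<t$ and $\|H\|_{S_\infty(\ell_2)}\le t$. There are contractions $a,b\in M_d$ such that $H'=(aH_ib)$ and $\Delta=\|F_H\|_2^2-\|F_{H'}\|_2^2$ satisfy
\[
 \|H'\|_{S_\infty(\ell_2)}\le s,\qquad\|H-H'\|_{S_1(\ell_2)}\le\frac{\Delta}{2s},
\]
and, for both $\rho=c$ and $\rho=r$,
\[
 \tr\rho(H)^{q/2}-\tr\rho(H')^{q/2}\le\tfrac q2\,t^{q-2}\Delta.
\]
\end{lemma}

\begin{proof}
Put $r=r(H)$ and $a=\min\{1,sr^{-1/2}\}$. Then $r(aH)=\min\{r,s^2\}\le r$ and $c(aH)\le c(H)$. Both traces decrease by $\Delta_1=\tr(r-s^2)_+$, and
\[
 \tr r(H-aH)^{1/2}=\tr(r^{1/2}-s)_+\le\Delta_1/(2s).
\]
If $0\le\rho'\le\rho\le t^2$, comparison of eigenvalues gives
\[
 \tr\rho^{q/2}-\tr\rho'^{\,q/2}\le\tfrac q2t^{q-2}\tr(\rho-\rho').
\]
This applies to both square functions. Now perform the same step on the right of $aH$, with $b=\min\{1,s\,c(aH)^{-1/2}\}$. It does not increase the row square function. Adding the estimates for the two steps proves the lemma.
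\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Assume $K=B_q(W)^{q/(q-2)}<\infty$. Fix $C\ne0$ and $0<\theta<1$, and put $s_j=\theta^j\|C\|_{S_\infty(\ell_2)}$. Starting from $H^0=C$, obtain $H^{j+1}$ from $H^j$ by Lemma~\ref{lem:truncate} with $(s,t)=(s_{j+1},s_j)$. Write $F_j=F_{H^j}$ and $\Delta_j=\|F_j\|_2^2-\|F_{j+1}\|_2^2$. Since $H^j\to0$, telescoping gives
\begin{equation}\label{eq:tele}
 \|C\|_{S_1(\ell_2)}\le\frac1\theta\sum_{i\ge0}\frac{\Delta_i}{2s_i},
\end{equation}
and also
\[
 \|F_j\|_2^2=\sum_{i\ge j}\Delta_i,\qquad
 \|F_j\|_q^q\le K^{q-2}\|H^j\|_{S_q(\ell_2)}^q\le\frac q2\sum_{i\ge j}(Ks_i)^{q-2}\Delta_i.
\]
Let $\varphi(y)=y^2-\frac2qy^q$ on $[0,1]$, and $\varphi(y)=\varphi(1)$ for $y\ge1$. This function is nondecreasing and dominates $y^2-\frac2qy^q$ on $[0,\infty)$. Given $t>0$, let $j$ be the least index with $Ks_j\le t$. By (FK),
\begin{align*}
 (\tr\otimes\tau)\,\varphi(|F_C|/t)
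 &\ge t^{-2}\|F_j\|_2^2-\tfrac2q\,t^{-q}\|F_j\|_q^q\\
 &\ge\sum_{i\ge0}\Delta_i\,t^{-2}\big(1-(Ks_i/t)^{q-2}\big)_+.
\end{align*}
Integrate over $t>0$. With $\kappa=(q-2)/(q-1)$ we have
\[
 \int_0^\infty\varphi(y/t)\,dt=2\kappa y,\qquad
 \int_y^\infty t^{-2}\big(1-(y/t)^{q-2}\big)\,dt=\kappa/y.
\]
Therefore $K\|F_C\|_1\ge\sum_i\Delta_i/(2s_i)$. Use \eqref{eq:tele} and let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
We recall the fourth-moment estimate of \cite{Har,CLM}. Applying the definition of $Z_2^c$ to each matrix entry gives
\begin{align*}
 \|F_C\|_4^4&=\tr c(C)^2+\Big\|\sum_{i,j}C_i^*C_j\otimes(x_i^*x_j-\delta_{ij})\Big\|_2^2\\
 &\le\tr c(C)^2+Z_2^c(W)\tr r(C)^2.
\end{align*}
So $B_4^4\le1+Z_2^c$, and taking adjoints gives $B_4^4\le1+Z_2^r$. Apply Theorem~\ref{thm:holder} with $q=4$.
\end{proof}

\subsection{Sharpness for group systems}
\begin{proposition}\label{prop:sharp}
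For every integer $k\ge1$ there is a subset $V$ of a discrete group with $Z_2^r(V)=k$ and $A_1(V)=B_4(V)^2=\sqrt{1+k}$.
\end{proposition}

\begin{proof}
Take the free product of the free abelian group on $z_1,z_2,\ldots$ with the free group on $w_1,\ldots,w_k$, and let $V=\{z_iw_j\}$. If $j\ne j'$, the element $z_iw_jw_{j'}^{-1}z_{i'}^{-1}$ determines all four indices. The element $z_iz_{i'}^{-1}\ne e$ has $k$ representations. Hence $Z_2^r(V)=k$.

We use the antisymmetric coefficients of Haagerup and Itoh \cite{HI}, away from the middle degree. Let $m\geq1$ and $n=(k+1)m-1$. For $i\le n$, let $c_i:\Lambda^{m-1}\C^n\to\Lambda^m\C^n$ be exterior multiplication by the $i$th basis vector. Then $\sum c_i^*c_i=km$ and $\sum c_ic_i^*=m$. Put
\[
 C_{ij}=c_i\otimes e_{1j}:\Lambda^{m-1}\C^n\otimes\C^k\to\Lambda^m\C^n.
\]
Both spaces have dimension $d=\binom nm$, and $c(C)=r(C)=km$. By \eqref{eq:flat}, $\|C\|_{S_1(\ell_2)}=d\sqrt{km}$.

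On the other hand, $F_CF_C^*=kBB^*$ with $B=\sum_ic_i\otimes\lambda_{z_i}$. Since the $z_i$ commute, $B$ is pointwise exterior multiplication by a vector of length $\sqrt n$. So $BB^*/n$ is a projection, of trace $dm/n$. Thus $\|F_C\|_1=dm\sqrt{k/n}$ and $A_1(V)^2\ge n/m=k+1-1/m$. Let $m\to\infty$ and use Corollary~\ref{cor:min}.
\end{proof}

\section{Symmetric lacunary sets of integers}
\begin{theorem}\label{thm:integers}
There is an absolute constant $c_0>0$ with the following property. If $(n_k)_{k\ge1}$ are positive integers with $\sum_kn_k/n_{k+1}\le c_0$, then $V=\{\pm n_k:k\ge1\}$ satisfies
\[
 A_1(V)=\sqrt2\qquad\text{and}\qquad Z_2(V)=2.
\]
\end{theorem}

For example, one can take $n_k=M^{k^2}$ for any sufficiently large integer $M$. In this section all constants implicit in $\lesssim$ and $O(\cdot)$ are absolute. We write $\{A,B\}=AB+BA$.

\subsection{A stability estimate on the torus}
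Let $\E$ denote Haar integration on $\T^l$, with coordinates $z_k=e^{it_k}$. Put $\partial_k=\partial/\partial t_k$, $\nabla=(\partial_k)_k$ and $L=\sum_k\partial_k^2$. For matrix-valued functions, write
\[
 \langle X,Y\rangle=\re\E\tr(X^*Y),\qquad\|X\|=\langle X,X\rangle^{1/2},\qquad\|X\|_1=\E\tr|X|.
\]
A family $(X_k)_k$ has norm $(\sum_k\|X_k\|^2)^{1/2}$. When a number $\delta\ge0$ has been specified, $X\approx Y$ means $\|X-Y\|^2\lesssim\delta$. The degree of the monomial $z^h$ is $\sum_k|h_k|$, and $|h|$ is the Euclidean norm of $h\in\Z^l$. Let $\X$ be the real space of all functions
\[
 \sum_{k=1}^l(A_kz_k+A_k^*\bar z_k),\qquad A_k\in M_d.
\]

\begin{proposition}\label{prop:stable}
Let $F,u\in\X$ with $\E u^2=\frac12I$, and put $\sigma=\|F\|_1-\langle F,u\rangle$. Then $\sigma\ge0$. Moreover, there are a matrix $x\ge0$ and $R\in\X$ such that $F=\frac12\{x,R\}$ and
\[
 \|R-ux\|^2+\|(u^3-u)x\|^2\lesssim\sigma,\qquad\langle ux,(u^3-u)x\rangle\lesssim\sigma.
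\]
\end{proposition}

For the rest of this subsection, fix $u=\sum_k(A_kz_k+A_k^*\bar z_k)$ with $\E u^2=\frac12I$. Set
\[
 Q=u^3-u,\quad a_k=\partial_ku,\quad\Psi(X)=\sum_ka_kXa_k,\quad
 N=\sum_k(A_k^2z_k^2+A_k^{*2}\bar z_k^2).
\]
Thus $N$ is the part of $u^2$ with frequencies $\pm2e_k$. We have
\[
 \sum_ka_k^2=\tfrac12-N,\qquad\sum_k(\partial_ka_k)^2=\tfrac12+N.
\]
Hence $-\frac12\le N\le\frac12$ and $\sum_ka_k^2\le1$. If $X$ has degree at most $j$, the identity $uX=\sum_ka_k\partial_kX-\sum_k\partial_k(a_kX)$ and Parseval's formula give
\begin{equation}\label{eq:mult}
 \|uX\|\le(2j+1)\|X\|,\qquad\text{and likewise}\qquad\|Xu\|\le(2j+1)\|X\|.
\end{equation}
Consequently, on polynomials of bounded degree, multiplication on either side by $u$, $Q$, $N$, $\Psi(u)$, or by the families $\nabla u$, $\nabla Q$, is bounded by an absolute constant. Also $\|[x,\nabla u]\|=\|[x,u]\|$ for constant $x$. So if $[x,u]\approx0$, then $[x,g]\approx0$ for every word $g$ of bounded length in $u$, and for every family of such words with one additional letter $a_k$. We use these facts freely.

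The first lemma shows that an expression which looks linear in $Qx$ has a quadratic upper bound.

\begin{lemma}\label{lem:fourth}
Let $x\ge0$ and $\|[x,u]\|^2+\|Qx\|^2+\|Nx\|^2\le\delta$. Then $\langle ux,Qx\rangle\lesssim\delta$.
\end{lemma}

\begin{proof}
Write $T=\re\E\tr$. The product rule gives $L(u^3)=-3u^3+2\{\frac12-N,u\}+2\Psi(u)$, that is,
\begin{equation}\label{eq:Psi}
 \Psi(u)=\tfrac12(L+3)Q+\{N,u\}.
\end{equation}
Hence $yx\approx0\approx xy$ for each $y\in\{N,Q,\Psi(u)\}$. For such $y$, and words $g,h$ in $u$,
\begin{equation}\label{eq:rule}
 T(x^2gyh)=T(xhgxy)+O(\delta).
\end{equation}
Indeed, the difference is $T([h,x]\cdot xgy)+T([x,g]\cdot yxh)$, and all four factors are $\approx0$. The same holds after summation over $k$ if $g$ and $h$ each contain one letter $a_k$.

By \eqref{eq:rule}, both $T(x^2uNu)$ and $T(x^2u^2N)$ equal $T(xu^2xN)+O(\delta)$, and $T(xu^2xN)=T(xNxN)=O(\delta)$. Since $Lu=-u$, formula \eqref{eq:Psi} yields
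\[
 \langle ux,Qx\rangle=T(x^2u\Psi(u))+O(\delta).
\]
Next, $x\Psi(u^3)=x\Psi(u)+\sum_k(xa_kQ)a_k\approx0$. So \eqref{eq:rule} also gives
\begin{align*}
 T(x^2u\Psi(u)u^2)-T(x^2u\Psi(u))&=T(xQ\cdot x\Psi(u))+O(\delta)=O(\delta),\\
 T(x^2u\Psi(Q)u^2)&=T(x\Psi(u^3)\cdot xQ)+O(\delta)=O(\delta).
\end{align*}
With $b_k=ua_ku$, it follows that
\[
 \langle ux,Qx\rangle=T(x^2u\Psi(u^3)u^2)+O(\delta)=\sum_k\langle b_kx,ub_kux\rangle+O(\delta).
\]
Finally,
\[
 ub_ku+b_k=u(\partial_kQ)u-Qa_ku-ua_kQ,
\]
so $(ub_kux)_k\approx-(b_kx)_k$. If $\beta=\|(b_kx)_k\|$, we obtain $\langle ux,Qx\rangle=-\beta^2+O(\beta\sqrt\delta+\delta)\lesssim\delta$.
\end{proof}

The first assertion of the next lemma is the torus version of \cite[Lemma~4.3]{CLM}. The second describes the case of near equality.

\begin{lemma}\label{lem:poincare}
Let $F\in\X$ and $m=2\E|F|$. Then $\|F\|^2\le\frac12\|m\|^2$. Moreover, the number $\delta=\|m\|^2-\langle F,\{m,u\}\rangle$ satisfies
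\[
 \|F-um\|^2+\|Qm\|^2+\|Nm\|^2\lesssim\delta.
\]
\end{lemma}

\begin{proof}
The function $Y=|F|$ is Lipschitz by (AY). On an open set of full measure, $F$ has constant rank and $Y$ is smooth. At a point of this set, take an eigenbasis of $F$ with eigenvalues $\lambda_i$. Differentiating $Y^2=F^2$ gives
\[
 (\partial_kY)_{ij}=\theta_{ij}(\partial_kF)_{ij},\qquad
 \theta_{ij}=\frac{\lambda_i+\lambda_j}{|\lambda_i|+|\lambda_j|}\in[-1,1].
\]
If $\lambda_i=\lambda_j=0$, both entries vanish because the rank is constant, and we put $\theta_{ij}=0$. Define $(J_k)_{ij}=(1-\theta_{ij}^2)(\partial_kF)_{ij}$. Then
\begin{equation}\label{eq:J}
 \{Y,\partial_kF\}-\{F,\partial_kY\}=\{Y,J_k\},\qquad
 \sum_k\|J_k\|^2\le\|\nabla F\|^2-\|\nabla Y\|^2.
\end{equation}
Since $\|\nabla F\|=\|F\|=\|Y\|$, Parseval's formula gives
\begin{equation}\label{eq:gap}
 \tfrac12\|m\|^2-\|F\|^2=\big(\|\nabla F\|^2-\|\nabla Y\|^2\big)+\sum_{h\ne0}(|h|^2-2)\|\widehat Y(h)\|^2.
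\end{equation}
As $Y(-z)=Y(z)$, only even values of $|h|^2$ occur. Every term on the right is therefore nonnegative, which proves the first assertion.

We have $\delta=\|F-um\|^2+\frac12\|m\|^2-\|F\|^2$. So \eqref{eq:gap} is at most $\delta$, and $um\approx F\approx mu$. Computing in eigenbases of $m$ and then of $u$ shows that
\[
 \big\||u|m-m^{1/2}|u|m^{1/2}\big\|\le\|[m,|u|]\|\le\|[m,u]\|.
\]
Two applications of (AY) now give
\begin{equation}\label{eq:Y}
 Y\approx|um|=\big||u|m\big|\approx m^{1/2}|u|m^{1/2}\approx|u|m\approx m|u|.
\end{equation}

Put $\gamma=\|Qm\|$ and $\varepsilon=\sqrt\delta(\gamma+\sqrt\delta)$. Writing $F=um+(F-um)$ and using \eqref{eq:mult}, we get
\begin{equation}\label{eq:FQ}
 \|YQ\|+\|Y\nabla Q\|=\|FQ\|+\|F\nabla Q\|\lesssim\gamma+\sqrt\delta.
\end{equation}
Pair the identity in \eqref{eq:J} with $\partial_kQ$ and sum over $k$. The form $\tr(\{A,B\}C)$ is symmetric in its three arguments, so
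\[
 \langle\nabla\{Y,Q\},\nabla F\rangle-\langle\nabla\{F,Q\},\nabla Y\rangle
 =\sum_k\langle\{Y,\partial_kQ\},J_k\rangle=O(\varepsilon).
\]
The left side equals $\langle\{F,Q\},(L+1)Y\rangle$, where, as a distribution,
\[
 (L+1)Y=m-Y+\sum_{h\ne0}(2-|h|^2)\widehat Y(h)z^h.
\]
The polynomial $\{F,Q\}$ has degree at most $4$, and the part of the last sum of degree at most $4$ is $\approx0$ by \eqref{eq:gap}. Hence
\[
 \re\E\tr\big(QF(Y-m)\big)=O(\varepsilon).
\]
Replace $F$ by $um$ here. The error is at most $\sqrt\delta\,\|(Y-m)Q\|=O(\varepsilon)$, by \eqref{eq:FQ}. Then replace $Y$ by $m|u|$. The error is $O(\sqrt\delta\,\|uQm\|)=O(\varepsilon)$, by \eqref{eq:Y}. Since $(|u|-1)uQ=Q^2(1+|u|)^{-1}$, the result is
\[
 \|(1+|u|)^{-1/2}Qm\|^2=O(\varepsilon).
\]
By \eqref{eq:mult}, $\|(1+|u|)^{1/2}Qm\|\lesssim\gamma$. The Cauchy--Schwarz inequality gives $\gamma^2\lesssim\varepsilon$, and so $\gamma^2\lesssim\delta$.

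Finally, $|t^2-|t||\le|t^3-t|$ for real $t$, so $u^2m\approx|u|m\approx Y$. Keeping only the frequencies $\pm2e_k$ and using \eqref{eq:gap} gives $Nm\approx0$.
\end{proof}

Put $\Lambda=\E(Q^2+N^2)$. For constant $x$,
\[
 \nu(x)^2:=\|\Lambda^{1/2}x\|^2=\|Qx\|^2+\|Nx\|^2\lesssim\|x\|^2,
\]
so $\Lambda$ has operator norm $O(1)$.

\begin{lemma}\label{lem:Lambda}
Let $x\ge0$, $R\in\X$ and $\|R-ux\|^2\lesssim\delta$. Then $[x,u]\approx0$ and
\[
 \langle R,\{x,\{\Lambda,u\}\}\rangle=2\nu(x)^2+O\big(\nu(x)\sqrt\delta+\delta\big).
\]
\end{lemma}

\begin{proof}
Since $R=R^*$, we have $ux\approx R\approx xu$. The left side equals $2\langle R,u\Lambda x+\Lambda ux\rangle$, and $\|u\Lambda x+\Lambda ux\|\lesssim\nu(x)+\sqrt\delta$. So we may replace $R$ by $ux$. Now $\langle ux,u\Lambda x\rangle=\frac12\nu(x)^2$ and $\langle ux,\Lambda ux\rangle=\|\Lambda^{1/2}ux\|^2$. It remains to note that $\Lambda^{1/2}ux\approx\Lambda^{1/2}xu$ and $\|\Lambda^{1/2}xu\|^2=\frac12\nu(x)^2$.
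\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
For $v\in\X$ let $\alpha(v)=\max\{\langle G,v\rangle:G\in\X,\ \|G\|_1=1\}$. Take a maximizer $G$ and put $m=2\E|G|$. Splitting $G$ into its positive and negative parts gives, for real $t$,
\[
 \langle(1+tm)G(1+tm),v\rangle\le\alpha(v)\,\E\tr\big((1+tm)^2|G|\big).
\]
Equality holds at $t=0$, so the derivatives agree there:
\begin{equation}\label{eq:stationary}
 \langle G,\{m,v\}\rangle=\alpha(v)\|m\|^2.
\end{equation}
We draw two consequences.

First, there is an absolute constant $\eta>0$ such that
\begin{equation}\label{eq:room}
 \alpha(u+\eta\{\Lambda,u\})\le1.
\end{equation}
Indeed, suppose this fails, and apply \eqref{eq:stationary} to $v=u+\eta\{\Lambda,u\}$. By Lemmas~\ref{lem:poincare} and~\ref{lem:Lambda}, the number $\delta=\|m\|^2-\langle G,\{m,u\}\rangle$ then satisfies
\[
 0\le\delta<\eta\langle G,\{m,\{\Lambda,u\}\}\rangle\lesssim\eta\delta.
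\]
This is impossible for small $\eta$.

Second, we obtain the factorization of $F$, which is in the spirit of Cadilhac's \cite{Cad}. By homogeneity assume $\|F\|_1=1$. By \eqref{eq:stationary} and the bound $\|G\|\le\|m\|/\sqrt2$, for each $v\in\X$ there is $P\ge0$ with $\tr P=2$ and $\alpha(v)\le\frac12\|\{P^{1/2},v\}\|$. For this $P$,
\begin{equation}\label{eq:minimax}
 2\langle F,v\rangle-\tfrac14\|\{P^{1/2},v\}\|^2\le1.
\end{equation}
The left side is concave in $v$, and it is convex in $P$ by (WY). As $P$ ranges over a compact convex set, the minimax theorem provides one $P$ that works for all $v$. Put $x=P^{1/2}$. Rescaling $v$ in \eqref{eq:minimax} gives $\langle F,v\rangle\le\frac12\|\{x,v\}\|$ on $\X$. By the Riesz representation theorem, $F=\frac12\{x,R\}$ for some $R\in\X$ with $\|R\|\le1$. Therefore
\[
 \|R-ux\|^2=\|R\|^2+\tfrac12\|x\|^2-2\langle F,u\rangle\le2\sigma.
\]
By \eqref{eq:room} and Lemma~\ref{lem:Lambda},
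\[
 \sigma\ge\eta\langle F,\{\Lambda,u\}\rangle=\eta\,\nu(x)^2+O\big(\nu(x)\sqrt\sigma+\sigma\big).
\]
Hence $\|Qx\|^2+\|Nx\|^2\lesssim\sigma$. Lemma~\ref{lem:fourth} gives the remaining estimate.
\end{proof}

\subsection{Riemann sums of the trace norm}
In this subsection functions depend on one variable $t\in\mathbb R/2\pi\Z$, and integrals are normalized.

\begin{proposition}\label{prop:riemann}
Let $x\ge0$ be a matrix, let $R$ be a self-adjoint trigonometric polynomial of degree at most $n$, where $n\ge1$, and put $F=\frac12\{x,R\}$ and $\phi=\tr|F|$. Let $v$ be a measurable function whose values are self-adjoint contractions, and set
\[
 \delta=\int\Big(\phi-\tr(Fv)+\|R-vx\|_2^2+\|(v^3-v)x\|_2^2\Big).
\]
Then, for every integer $\ell>11n$ and every $t_0$,
\[
 \Big|\frac1\ell\sum_{j=1}^\ell\phi\Big(t_0+\frac{2\pi j}\ell\Big)-\int\phi\,\Big|\lesssim\frac n\ell\,\delta.
\]
\end{proposition}

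\begin{proof}
We show that $d\phi/dt$ is within $O(n\delta)$, in $L_1$, of a polynomial of degree at most $11n$.

The letters $b,s,r$ denote matrix functions, possibly different at each occurrence, with
\[
 \sup\|b\|_\infty\lesssim1,\qquad\int\|s\|_2^2\lesssim\delta,\qquad\int\|r\|_1\lesssim\delta.
\]
The letter $S$ denotes a sum of boundedly many terms $ss^*$. Douglas' factorization lemma, applied pointwise, gives
\begin{equation}\label{eq:douglas}
 AA^*\lesssim BB^*+S\quad\Longrightarrow\quad A=Bb+s.
\end{equation}
Write $X'=n^{-1}dX/dt$. By Bernstein's inequality, this operation preserves each of the classes $b,s,r$ on polynomials of degree $O(n)$. Recall that the de la Vall\'ee Poussin kernel of order $j$ is real, has degree at most $2j$ and $L_1$ norm at most $3$, and reproduces polynomials of degree at most $j$.

\medskip\noindent\textbf{Step 1: a polynomial substitute for the sign of $F$.}
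Let $w$ be the de la Vall\'ee Poussin mean of $v$ of order $n$, and put $e=1-w^2$. Convolving $R=vx+s$ with the kernel and taking adjoints shows that $vx,xv,wx,xw$ are all of the form $R+s$. By induction $w^jx=xv^j+s$ for $j\le3$. Thus
\begin{equation}\label{eq:w}
 [w,x]=s,\qquad(w^3-w)x=s.
\end{equation}
Put $U=\sgn F$ and $y=|F|^{1/2}$, so that $F=yUy$. Since $\|(U-v)y\|_2^2\le2(\phi-\tr Fv)$, we have $vy=yU+s$ and $vF=y^2+sy$. On the other hand, $2vF=vx\cdot R+vR\cdot x$ is a sum of two products $(xb+s)(bx+s)$. Taking real parts gives $y^2\lesssim x^2+S$, and so $y=xb+s$ by \eqref{eq:douglas}. In particular $(w-v)y=s$. We record
\begin{equation}\label{eq:y}
 y=xb+s,\qquad(U-w)y=s,\qquad ey=s.
\end{equation}
It follows that $wFw^2=(yU+s)U(y+s)$ has real part $\lesssim y^2+S$. Also
\[
 2wFw^2=wx\cdot Rw^2+wR\cdot xw^2=wx(xw+s)+(w^2x+s)xw^2
\]
has real part at least $\frac12wx^2w-S$. Hence $wx=yb+s$ by \eqref{eq:douglas}. Since $w^2x=wxw+s$, formula \eqref{eq:y} gives
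\begin{equation}\label{eq:sign}
 (U-w)w^2x=s.
\end{equation}

\medskip\noindent\textbf{Step 2: a moving frame.}
We use Kato's parallel transport \cite{Kato}. Put $p_\pm=(w^2\pm w)/2$, $p_0=e$, and
\[
 K=\tfrac12\sum_i[p_i',p_i],\qquad DX=X'-[K,X].
\]
Then $D$ is a derivation that commutes with taking adjoints.

Compute in the free algebra on $w,w'$, modulo the ideal generated by $w^3-w$ and $(w^3-w)'$. The relations $p_ip_j=\delta_{ij}p_i$ and $\sum_ip_i=1$ hold there, together with their derivatives. They give $K=\sum_ip_i'p_i=-\sum_ip_ip_i'$, and hence $[K,p_j]=p_j'p_j+p_jp_j'=p_j'$. As $w=p_+-p_-$, we see that $Dw$ is a fixed element of this ideal.

By \eqref{eq:w} and Bernstein's inequality, $[w',x]=s$ and $(w^3-w)'x=s$. Therefore
\begin{equation}\label{eq:D}
 Dx=[x,K]=s,\qquad(Dw)x=s,\qquad(De)x=s,\qquad(De)y=s,
\end{equation}
where the last relation uses $y=xb+s$.

\medskip\noindent\textbf{Step 3: the derivative of $F$.}
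Let $G=DF$. We claim that
\begin{equation}\label{eq:G}
 G=xs+sx+r,\qquad Ge=xs+r,\qquad eGe=r.
\end{equation}
We have $R=wx+s$ with a polynomial $s$, so $DR=s$ by \eqref{eq:D}. The first relation follows from $2G=\{x,DR\}+\{Dx,R\}$.

By \eqref{eq:y}, $Fe=ys=xs+r$. Since $x$ is constant and $Fe$ has degree at most $5n$, we may take a de la Vall\'ee Poussin mean and assume that this $s$ and this $r$ are polynomials of degree $O(n)$. Then $D(Fe)=xs+r$. Also $F\,De=ys=xs+r$ by \eqref{eq:D}. Subtracting gives the second relation.

Finally, $eFe=(ey)U(ey)^*$ is a polynomial of class $r$. So, by \eqref{eq:y} and \eqref{eq:D},
\[
 eGe=D(eFe)-(De)Fe-eF\,De=r.
\]

\medskip\noindent\textbf{Step 4: conclusion.}
Expanding $G=(w^2+e)G(w^2+e)$ and using \eqref{eq:G} and its adjoint, we obtain
\[
 G=w^2xs+sxw^2+r.
\]
By \eqref{eq:sign}, $\int|\tr((U-w)G)|\lesssim\delta$.

The function $\phi$ is Lipschitz, and $\phi(t')\ge\tr(U(t)F(t'))$ with equality at $t'=t$. So $\phi'=\tr(UF')$ almost everywhere. This equals $\tr(UG)$, because $U$ commutes with $F$. Thus the polynomial $p=n\tr(wG)$, of degree at most $11n$, satisfies
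\[
 \int\Big|\frac{d\phi}{dt}-p\Big|\lesssim n\delta.
\]
Integration by parts writes the error of the Riemann sum as $\int\beta\,d\phi/dt$. Here $\beta$ is a sawtooth function of period $2\pi/\ell$, with mean zero and $|\beta|\le\pi/\ell$. Since $\ell>11n$, we have $\int\beta p=0$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integers}}
We take $c_0\le1/12$. Then there is no nontrivial relation $\sum h_kn_k=0$ with $\sum|h_k|\le6$. In particular, a nonzero difference $a-b$ of elements of $V$ has only the representations $(a,b)$ and $(-b,-a)$. So $Z_2(V)=2$. Every infinite subset of $\Z$ has $A_1\ge\sqrt2$ (\cite{HM}, \cite[Lemma~2.2]{CLM}), so only the upper bound remains.

For $1\le k\le l$, let $\mu_k$ be the law on $\T^l$ of
\[
 (e^{in_1t},\ldots,e^{in_kt},z_{k+1},\ldots,z_l),
\]
where $t,z_{k+1},\ldots,z_l$ are independent and uniform. Thus $\mu_1$ is Haar measure, and every $\mu_k$ agrees with it on polynomials of degree at most $6$. Let $F,u\in\X$ with $\E u^2=\frac12I$, and put
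\[
 \sigma_k=\int\tr|F|\,d\mu_k-\langle F,u\rangle.
\]
We claim that $\sigma_l\ge0$.

Take $\sigma=\sigma_1$, $x$ and $R$ from Proposition~\ref{prop:stable}. Let $g(t)=(3t-t^3)/2$ for $|t|\le1$, and $g(t)=\sgn t$ otherwise. Then $|g|\le1$ and
\[
 |g(t)-t|+|g(t)^3-g(t)|\lesssim|t^3-t|,\qquad t(g(t)-t)\ge-\tfrac12t(t^3-t).
\]
Put $v=g(u)$. Since $\|Qx\|_2^2$ is a polynomial of degree at most $6$, for every $k$ we have
\[
 \int\big(\|R-vx\|_2^2+\|(v^3-v)x\|_2^2\big)\,d\mu_k\lesssim\|R-ux\|^2+\|Qx\|^2\lesssim\sigma.
\]
Moreover $\tr(F(v-u))=\re\tr(R(v-u)x)$, so
\[
 \int\tr(F(v-u))\,d\mu_k\ge-\tfrac12\langle ux,Qx\rangle-O\big(\|R-ux\|\,\|Qx\|\big)\ge-O(\sigma).
\]

Fix $k<l$ and $z_{k+1},\ldots,z_l$, and apply Proposition~\ref{prop:riemann} in the variable $t$, with $n=n_k$ and $\ell=n_{k+1}$. By the last two estimates, the average of $\delta$ over $z_{k+1},\ldots,z_l$ is at most $\sigma_k+O(\sigma)$. The measure $\mu_{k+1}$ arises from $\mu_k$ by replacing the integral in $t$ with the average over the $n_{k+1}$ solutions of $e^{in_{k+1}t}=z_{k+1}$. Hence, for an absolute constant $c_1$,
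\[
 |\sigma_{k+1}-\sigma_k|\le c_1\frac{n_k}{n_{k+1}}\big(|\sigma_k|+\sigma\big).
\]
If $3c_1c_0\le1$, induction gives $|\sigma_k-\sigma|\le\sigma$ for all $k$. This proves the claim.

Now let $C=(C_{\pm k})_{1\le k<l}$ be matrix coefficients at the frequencies $\pm n_k$. Choose a norming family $D=(D_{\pm k})_{k<l}$ in the unit ball of $S_\infty(\ell_2)$. Put
\[
 f=\sum_{k<l}(C_kz_k+C_{-k}\bar z_k),\qquad h=\sum_{k<l}(D_kz_k+D_{-k}\bar z_k),
\]
and
\[
 F=\begin{pmatrix}0&f\\f^*&0\end{pmatrix},\qquad
 u_0=\frac1{\sqrt2}\begin{pmatrix}0&h\\h^*&0\end{pmatrix}.
\]
Since $\E u_0^2\le\frac12I$, we can define $u=u_0+(\frac14-\frac12\E u_0^2)^{1/2}(z_l+\bar z_l)$. Then $\E u^2=\frac12I$, and the claim gives
\[
 \sqrt2\,\|C\|_{S_1(\ell_2)}=\langle F,u\rangle\le\int\tr|F|\,d\mu_l
 =2\Big\|\sum_{k<l}\big(C_ke^{in_kt}+C_{-k}e^{-in_kt}\big)\Big\|_1.
\]
Thus $A_1(V)\le\sqrt2$.\qed

\section{An example and open questions}\label{sec:example}
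The value $\sqrt{8/3}$ appears in \cite[Section~5]{CLM} as a lower bound for a Pauli system with $Z_2=2$. The same bound can be realized in the integers.

\begin{example}
There is an infinite $V\subset\Z$ with $Z_2(V)=2$ and $A_1(V)\ge\sqrt{8/3}$.

Let $T=(T_{ij})_{1\le i,j\le32}$ be the matrix, in the Walsh basis of $L_2(\{\pm1\}^5)$, of multiplication by $\epsilon_1+\cdots+\epsilon_5-\epsilon_1\cdots\epsilon_5$. This function is a sum of six signs with product $-1$. It takes the values $\pm4$ at twelve points and vanishes elsewhere, so $\|T\|_1=48$. Each row and column of $T$ has six nonzero entries, all equal to $\pm1$. No product of two or four of the six characters is trivial. Hence two distinct rows, or two distinct columns, have either no or exactly two common nonzero positions.

Let $V_0=\{3^i-3^{32+j}:T_{ij}\ne0\}$. Uniqueness of balanced ternary expansions gives $Z_2(V_0)=2$. Place the coefficient $T_{ij}e_{ij}$ at the frequency $3^i-3^{32+j}$. By \eqref{eq:flat}, the coefficient norm is $32\sqrt6$. The corresponding polynomial is $T$ multiplied on both sides by diagonal unitaries, so its $L_1$ norm is $48$. Thus $A_1(V_0)\ge\sqrt{8/3}$. Adding a sufficiently fast increasing sequence to $V_0$ keeps $Z_2=2$ and does not decrease $A_1$.
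\end{example}

Three questions remain open here. We do not know whether the summability condition in Theorem~\ref{thm:integers} can be replaced by a large lower bound on $n_{k+1}/n_k$. The sets in Proposition~\ref{prop:sharp} have $Z_2^c=\infty$ when $k\ge2$, and we do not know whether $\sqrt{1+k}$ is optimal for group systems with both multiplicities at most $k$. Finally, we have not determined the largest threshold for $A_1$ below which $Z_2\le2$; the value obtained in \cite[Theorem~2.5]{CLM} is $1.438\ldots$.

\end{document}
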